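\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\title{Bounded cohomology of \\ topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the topological full group of any free action of an infinite
amenable group on the Cantor set has vanishing real bounded cohomology in all
positive degrees. The same holds for its commutator subgroup, and for the full
groups of all aperiodic almost finite groupoids. In particular, this determines
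the real bounded cohomology of the finitely generated simple groups attached to
free minimal $\Z^d$-subshifts, which need not be amenable when $d\geq2$.
\end{abstract}

\section{Introduction}

The topological full group of an action of a group $\Gamma$ on a Cantor set
consists of the homeomorphisms which agree locally with elements of $\Gamma$.
These groups were studied for $\Gamma=\Z$ in \cite{GPS}, and for \'etale
groupoids in \cite{M1,M2}. For a free minimal $\Z^d$-subshift, the commutator
subgroup is simple and finitely generated (\cite{M2,CJN,N}). It is amenable when
$d=1$, by a theorem of Juschenko and Monod \cite{JM}, whereas Elek and Monod
\cite{EM} found an example with $d=2$ which contains a non-abelian free group.
Li \cite{L} has described the ordinary homology of these groups. The present
paper concerns their bounded cohomology.

\begin{df}
For a group $G$, let $H_b^*(G;\R)$ be the cohomology of the complex of bounded
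$G$-invariant functions $G^{k+1}\to\R$, with the usual coboundary. We call $G$
boundedly acyclic if $H_b^k(G;\R)=0$ for every $k\geq1$.
\end{df}

Amenable groups are boundedly acyclic (see \cite{G}), which settles the case
$d=1$. For $d\geq2$ the problem is whether the failure of amenability can be
seen in $H_b^*(G;\R)$. To our knowledge, this cohomology has not been computed
for any non-amenable group of this kind.

Many non-amenable groups are known to be boundedly acyclic. Matsumoto and Morita
\cite{MM} proved this for the group of compactly supported homeomorphisms of
$\R^n$, and their method was extended to binate groups in \cite{FLM}. Monod
\cite{Mo} treated lamplighter groups and Thompson's group $F$, and a general
criterion in terms of commuting conjugates was given in \cite{CFLM}. The earlier
result closest to ours is due to Andritsch \cite{A}, who proved that the
homeomorphism group of the Cantor set and Thompson's group $V$ are boundedly
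acyclic. When applied to transformation groups, these methods rely on moving a
large set off itself, or on making infinitely many disjoint copies of a set.
A minimal action of an amenable group preserves a probability measure of full
support, and this rules out both operations.

We show that the full groups of free actions of infinite amenable groups are
nevertheless boundedly acyclic. The proof fills $\ell^1$-cycles by induction on
the degree, in three steps.
\begin{enumerate}
\item[1)] Tile the orbits by large finite sets with small boundaries, and move a
given cycle into the subgroup supported on the boundaries. Its norm grows by a
factor which depends only on the degree (Sections 3 and 5).
\item[2)] The boundaries have $n$ disjoint copies inside the tiles, where $n$ is
as large as we wish. Use these copies to divide the norm by $n$ (Section 6).
\item[3)] Repeat with a new tiling, and sum a geometric series.
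\end{enumerate}

Several ingredients have a history. Writing a transformation as a periodic one
times one of small support is a classical use of Rokhlin towers; see for example
\cite{F}. The double complex in step 1) comes from homological stability. It has
been used in bounded cohomology in \cite{MN,DH}, and the practice of keeping
uniform constants for the stabilizers follows \cite{MN}. For quasimorphisms,
step 2) is an argument of Kotschick \cite{Ko}. In higher degrees we combine it
with the K\"unneth argument of \cite{MM}. What makes the scheme work is that the
loss in step 1) does not depend on the tiling, so that finitely many copies are
enough in step 2).

\section{Main results}

Throughout, $\cG$ is a Hausdorff \'etale groupoid whose unit space $X$ is
non-empty, compact and totally disconnected. No countability assumption is made.
For $A,B\subset\cG$ we write $AB$ for the set of all defined products
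$\alpha\beta$ with $\alpha\in A$ and $\beta\in B$. Thus, for $x\in X$, $Ax$ is
the set of elements of $A$ with source $x$. A bisection is a subset on which the
source and range maps are injective. The topological full group $[[\cG]]$ is the
group of compact open bisections whose source and range are equal to $X$.

\begin{df}
A tower is a family $(e_{ij})_{i,j\in T}$ of non-empty compact open bisections,
indexed by a finite set $T$, such that $e_{ij}e_{jl}=e_{il}$ and the levels
$e_{ii}$ are pairwise disjoint subsets of $X$. We identify a permutation $f$ of
$T$ with the element
\[
\bigcup_{i\in T}e_{f(i)i}\ \cup\ \Bigl(X\setminus\bigcup_{i\in T}e_{ii}\Bigr)
\]
of $[[\cG]]$. The alternating group $A(\cG)$ is the subgroup generated by the
even permutations of all towers (\cite{N}).
\end{df}

An even permutation is a product of commutators of permutations, so $A(\cG)$ is
contained in the commutator subgroup of $[[\cG]]$.

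\begin{df}\label{af}
A subgroupoid $K\subset\cG$ is elementary if it is compact, open and principal
and contains $X$. Following \cite{M1}, we call $\cG$ almost finite if, for every
compact $C\subset\cG$ and $\ep>0$, there is an elementary subgroupoid $K$ with
\[
\#(CKx\setminus Kx)<\ep\,\#(Kx)\quad\text{for all }x\in X.
\]
We call $\cG$ aperiodic if $\cG x$ is infinite for every $x\in X$.
\end{df}

\begin{ex}\label{actions}
The groupoid of a free action of $\Z^d$ on a Cantor set is almost finite
(\cite[Lemma 6.3]{M1}). More generally, Glasner and Liu \cite[Corollary 7.1]{GL}
proved that every free action of a countably infinite amenable group on a
compact metrizable totally disconnected space is almost finite. By
\cite[Theorem 10.2]{Ke}, this means that the space can be partitioned by finitely
many clopen towers whose shapes are arbitrarily good F{\o}lner sets. Such a
partition defines a subgroupoid $K$ as in Definition \ref{af}.

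The countability assumptions can be dropped. Let an infinite amenable group
$\Gamma$ act freely on $X$. A compact subset of $\Gamma\ltimes X$ lies in
$\Gamma_0\ltimes X$ for a countably infinite subgroup $\Gamma_0$. For each
$\gamma\in\Gamma_0\setminus\{1\}$, choose a finite clopen partition of $X$ into
sets which are disjoint from their images under $\gamma$. The
$\Gamma_0$-translates of these sets define a free, metrizable, totally
disconnected factor of the $\Gamma_0$-action, and its towers pull back to $X$.
Hence $\Gamma\ltimes X$ is almost finite. It is clearly aperiodic.
\end{ex}

Our main theorem is proved at the end of Section 6.

\begin{thm}\label{main}
Let $\cG$ be aperiodic and almost finite. Then every group $G$ with
$A(\cG)\subset G\subset[[\cG]]$ is boundedly acyclic.
\end{thm}

Together with Example \ref{actions}, this gives the following. For Cantor
$\Z^d$-systems the result of \cite{GL} is not needed.

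\begin{cor}\label{amenable}
Let an infinite amenable group act freely on a compact, Hausdorff, totally
disconnected space. Then the topological full group of the action and its
commutator subgroup are boundedly acyclic.
\end{cor}

In particular, the non-amenable group of Elek and Monod and its finitely
generated simple commutator subgroup are boundedly acyclic. The Appendix shows
that the corollary is false for arbitrary acting groups.

Since neither minimality nor metrizability is assumed, the corollary also covers
some uncountable groups.

\begin{cor}
The following groups are boundedly acyclic.
\begin{enumerate}
\item The wobbling group of an infinite amenable group $\Gamma$, that is, the
group of bijections $f$ of $\Gamma$ for which
$\{f(\gamma)\gamma^{-1}\mid\gamma\in\Gamma\}$ is finite.
\item For $d\geq2$, the group of rectangle exchanges of $[0,1)^d$, that is, of
bijections which are translations on the pieces of a finite partition into
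half-open boxes.
\end{enumerate}
\end{cor}
\begin{proof}
The first is the topological full group of the action of $\Gamma$ on its
Stone--\v{C}ech compactification, which is free. For the second, let $X$ be the
Stone space of the Boolean algebra generated by the half-open boxes in
$\R^d/\Z^d$. The discrete abelian group $\R^d/\Z^d$ acts freely on $X$, because
$X$ maps equivariantly onto the torus. The topological full group of this action
is the group of rectangle exchanges.
\end{proof}

\section{Towers and their boundaries}

Let $\cC$ be the class of groups which are isomorphic to a group $G$ as in
Theorem \ref{main}. This section collects everything that we need about $\cC$.

For $G\subset[[\cG]]$ and a clopen set $U\subset X$, let
\[
G_U=\{g\in G\mid X\setminus U\subset g\}
\]
be the subgroup of elements supported in $U$. We have $tG_Ut^{-1}=G_{t(U)}$ for
$t\in G$, and $G_U\cap G_V=G_{U\cap V}$. If $U$ and $V$ are disjoint, then $G_U$
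and $G_V$ commute. We call $U$ full if it meets every orbit, and write $\cG|U$
for the groupoid of elements with source and range in $U$.

\begin{lem}\label{restrict}
Let $\cG$ and $G$ be as in Theorem \ref{main}. If $U$ is a full clopen subset of
$X$, then $G_U$ belongs to $\cC$.
\end{lem}
\begin{proof}
We have $A(\cG|U)\subset G_U\subset[[\cG|U]]$ under the obvious identification.
So we must show that $\cG|U$ is aperiodic and almost finite.

By compactness, there are compact open bisections $B_1,\dots,B_m$ whose sources
partition $X$ and whose ranges lie in $U$. Let $B$ be their union. For
$x\in U$, left multiplication by $B$ is a map from $\cG x$ to $(\cG|U)x$ which
is at most $m$-to-one. Hence $\cG|U$ is aperiodic.

Let $C\subset\cG|U$ be compact and let $0<\delta<1/m$. Choose $K$ as in
Definition \ref{af} for $C\cup B$ and $\delta$, and put $K'=K|U$. This is an
elementary subgroupoid of $\cG|U$. Fix $x\in U$. The set $BKx$ has at least
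$\#(Kx)/m$ elements, and all but at most $\delta\#(Kx)$ of them lie in $K'x$.
Moreover, $CK'x\setminus K'x$ is contained in $CKx\setminus Kx$. Therefore
\[
\#(CK'x\setminus K'x)<\frac{\delta}{m^{-1}-\delta}\,\#(K'x),
\]
and the constant tends to zero with $\delta$.
\end{proof}

\begin{lem}\label{towers}
Let $\cG$ be aperiodic and almost finite, let $S\subset[[\cG]]$ be finite and let
$n\in\N$. There are finitely many towers whose levels partition $X$, with
disjoint index sets $T_a$, and subsets $B_a\subset T_a$ and
$I_a\subset T_a\setminus B_a$, such that the following hold for each $a$.
\begin{enumerate}
\item $\#B_a=2$ and $n\,\#(T_a\setminus I_a)\leq\#T_a$.
\item For $s\in S$ and $i\in I_a$, there is $j\in T_a\setminus B_a$ with
$se_{ii}=e_{ji}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $1\in S$. Put $\ep=1/(2n\#S)$ and $L=4n\#S$. By aperiodicity, each
point of $X$ has a clopen neighbourhood which is the source of $2L$ disjoint
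compact open bisections. So there is a compact set $C$, containing every
$s\in S$ as a subset, with $\#(Cx)\geq2L$ for all $x$. Choose $K$ as in
Definition \ref{af}. Since $Cx\subset CKx$ and $\#(CKx)\leq2\#(Kx)$, we have
$\#(Kx)\geq L$.

The groupoid $K$ is the union of finitely many towers whose levels partition
$X$. Indeed, the finitely many elements of $Kx$ have distinct ranges, and extend
to bisections in $K$ with a common clopen source $V\ni x$ and disjoint ranges.
As $K$ is compact, these bisections cover $KV$ when $V$ is small. They then
generate a tower whose levels form a $K$-invariant clopen set. Finitely many
such sets cover $X$, and we make them disjoint.

Each $s\cap e_{ji}$ is compact and open. After splitting the towers, we may
therefore assume that it is either empty or equal to $e_{ji}$. Then $se_{ii}$ is
either one of the $e_{ji}$ or disjoint from $K$. Choose any two-element set
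$B_a\subset T_a$, and let $I_a$ be the set of $i\in T_a$ which satisfy (2) for
all $s\in S$. It is disjoint from $B_a$, because $1\in S$.

Fix $s\in S$ and a point $x$ in a level of the tower $a$. The set $Kx$ has one
element with range in each level of this tower, and left multiplication by $s$
maps $Kx$ injectively into $CKx$. Hence $se_{ii}$ is disjoint from $K$ for at
most $\ep\#T_a$ indices $i\in T_a$. At most two further indices are sent into
$B_a$. It follows that
\[
\#(T_a\setminus I_a)\leq\#S\,(\ep\#T_a+2)\leq\#T_a/n. \qedhere
\]
\end{proof}

We next restate this in terms of groups.

\begin{df}\label{adapted}
Let $G$ be a group and $S\subset G$. Let $H$ be a subgroup and $F$ a finite
subgroup of $G$, and put $P=\{fH\mid f\in F\}\subset G/H$. We say that $(H,F)$ is
adapted to $S$ if the following hold.
\begin{enumerate}
\item $sH\in P$ for every $s\in S$.
\item For every $q\geq0$, two elements of $P^{q+1}$ which lie in the same
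$G$-orbit of $(G/H)^{q+1}$ lie in the same $F$-orbit.
\end{enumerate}
By the stabilizers of $(H,F)$ we mean the stabilizers in $G$ of the elements of
$P^{q+1}$, $q\geq0$. The group $H$ is one of them.
\end{df}

\begin{prop}\label{pairs}
Let $G\in\cC$, let $S\subset G$ be finite and let $n\in\N$. There is a pair
$(H,F)$ adapted to $S$ whose stabilizers belong to $\cC$, and there are
$t_1,\dots,t_n\in G$ such that $t_lHt_l^{-1}$ and $t_mHt_m^{-1}$ commute for
$l\neq m$.
\end{prop}
\begin{proof}
Take the towers of Lemma \ref{towers}, and let $T$, $B$ and $I$ be the unions of
the sets $T_a$, $B_a$ and $I_a$, respectively. Put
\[
N=\bigcup_{i\in T\setminus I}e_{ii},\qquad H=G_N.
\]
Then $gH=g'H$ if and only if $ge_{ii}=g'e_{ii}$ for all $i\in I$. Let $F$ be the
group of permutations of $T$ which preserve each $T_a$ and each $B_a$, and are
even on each $T_a$. It is a finite subgroup of $A(\cG)\subset G$.

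We use the following observation twice. Let $g\in G$ and
$J\subset T\setminus B$. Suppose that for each $i\in J$ there is an index
$\theta(i)\notin B$, in the same tower as $i$, with $ge_{ii}=e_{\theta(i)i}$.
Then $\theta$ is injective, so it extends to a permutation of $T\setminus B$
preserving the towers. After correcting its parity on each $B_a$, we obtain
$f\in F$ with $fe_{ii}=ge_{ii}$ for all $i\in J$.

Taking $g\in S$ and $J=I$ gives condition (1) of Definition \ref{adapted}. For
condition (2), suppose that $gf_jH=f_j'H$ for $j=0,\dots,q$, where
$f_j,f_j'\in F$. Then
\[
ge_{f_j(i)f_j(i)}=e_{f_j'(i)f_j(i)}\quad\text{for }i\in I.
\]
So the observation applies to $J=\bigcup_jf_j(I)$, and the resulting $f\in F$
satisfies $ff_jH=f_j'H$ for all $j$.

The stabilizer of $(f_0H,\dots,f_qH)$ is $G_U$, where $U=\bigcap_jf_j(N)$. This
set contains the levels indexed by $B$, so it is full. Hence $G_U\in\cC$ by
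Lemma \ref{restrict}.

Finally, Lemma \ref{towers} (1) gives permutations $t_1,\dots,t_n$ of $T$,
preserving the towers, for which the sets $t_l(T\setminus I)$ are pairwise
disjoint. We can make them even on each $T_a$ by composing on the right with the
transposition of $B_a$, which preserves $T\setminus I$. Then $t_l\in G$, and the
groups $t_lHt_l^{-1}$ are supported in disjoint sets.
\end{proof}

\section{Summable chains}

From now on only Proposition \ref{pairs} will be used. We work with
$\ell^1$-homology, as in \cite{MM}.

For a group $L$ and an $L$-set $Z$, put
\[
C_p(L,Z)=\ell^1(L\backslash Z^{p+1}),
\]
with real coefficients. The boundary $\partial$ is the alternating sum of the
maps which omit one coordinate, and has norm at most $p+1$. We write
$C_p(L)=C_p(L,L)$. Note that $C_0(L)=\R$ and that $\partial$ vanishes on
$C_1(L)$. A homomorphism $\varphi:L\to G$ induces a chain map $\varphi_*$ of norm
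at most one. When $L$ is a subgroup of $G$, we regard $C_p(L)$ as a subspace of
both $C_p(L,G)$ and $C_p(G)$. A filling of a chain $z$ is a chain $b$ with
$\partial b=z$.

\begin{df}
A group $G$ is $(k,M)$-acyclic if, for $1\leq p\leq k$, every cycle
$z\in C_p(G)$ has a filling of norm at most $M\|z\|$.
\end{df}

\begin{lem}\label{dual}
If $G$ is $(k,M)$-acyclic and $k\geq1$, then $H_b^k(G;\R)=0$.
\end{lem}
\begin{proof}
A bounded $k$-cocycle is a bounded functional $c$ on $C_k(G)$ which vanishes on
boundaries, hence on all cycles. If $k=1$, this gives $c=0$. If $k\geq2$, then
$\partial x\mapsto c(x)$ is a well-defined functional on the space of
$(k-1)$-cycles, of norm at most $M\|c\|$. A Hahn--Banach extension of it to
$C_{k-1}(G)$ is a bounded cochain with coboundary $c$.
\end{proof}

\begin{lem}\label{prism}
Let $L$ be a subgroup of $G$ and let $p\geq1$.
\begin{enumerate}
\item Every cycle $z\in C_p(L,G)$ can be written as $y+\partial b$, where $y$ is
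a cycle in $C_p(L)$, $\|y\|\leq\|z\|$ and $\|b\|\leq(p+1)\|z\|$.
\item Every $z\in C_0(L,G)$ whose coefficients have sum zero has a filling of
norm at most $\|z\|$.
\item If $\varphi$ is an inner automorphism of $G$ and $z\in C_p(G)$ is a cycle,
then $\varphi_*z-z$ has a filling of norm at most $(p+1)\|z\|$.
\end{enumerate}
\end{lem}
\begin{proof}
For an $L$-equivariant map $u:G\to G$, the formula
\[
(g_0,\dots,g_p)\mapsto\sum_{i=0}^p(-1)^i(u(g_0),\dots,u(g_i),g_i,\dots,g_p)
\]
defines a chain homotopy on $C_*(L,G)$ between $u_*$ and the identity, of norm at
most $p+1$. For (1), take for $u$ an equivariant map from $G$ to $L$. For (3),
take $L=G$ and $u(g)=gt^{-1}$; then $u_*$ is the map induced by conjugation by
$t$. For (2), write $z=\sum a_g(g)$, where $g$ runs over representatives of
$L\backslash G$, and take $\sum a_g(1,g)$.
\end{proof}

We will meet two double complexes $(D_{p,q},\partial',\partial'')$ of Banach
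spaces, with $p,q\geq0$, where $\partial'$ lowers $p$ and $\partial''$ lowers
$q$. An element of total degree $j$ is written $w=(w_0,\dots,w_j)$, with
$w_p\in D_{p,j-p}$ and $\|w\|=\sum\|w_p\|$. In both cases the total differential
$d=\partial'+\partial''$ has norm at most $j+2$ in total degree $j$, and we
assume this in the next lemma.

\begin{lem}\label{stairs}
Let $w$ be a $d$-cycle of total degree $j$ and let $0\leq r\leq j$. Suppose that
$w_0$ has a $\partial'$-filling of norm at most $M\|w_0\|$ and that, for
$1\leq p\leq r$, every $\partial'$-cycle $v\in D_{p,j-p}$ has a
$\partial'$-filling of norm at most $M\|v\|$. Then there is $b$ such that
\[
(w-db)_p=0\quad\text{for }p\leq r,\qquad\|b\|\leq c\|w\|,
\]
where $c$ depends only on $j$ and $M$.
\end{lem}
\begin{proof}
We remove the components in turn. Suppose that $w_i=0$ for $i<p$, where
$0\leq p\leq r$. Then $dw=0$ gives $\partial'w_p=0$, so $w_p=\partial'u$ with
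$\|u\|\leq M\|w\|$. The cycle $w-du$ has no components of index at most $p$, and
its norm is at most $(1+(j+3)M)\|w\|$. Let $b$ be the sum of the $r+1$ elements
$u$ obtained in this way.
\end{proof}

\section{Moving a cycle into a subgroup}

This section carries out step 1). The constant in the following proposition
depends neither on the group $G$ nor on the pair $(H,F)$.

\begin{prop}\label{move}
For $k\geq1$ and $M\geq1$ there is a constant $c_1\geq1$ with the following
property. Let $G$ be a group, $z\in C_k(G)$ a cycle and $0<\eta\leq1$. Then there
is a finite set $S\subset G$ such that, for any pair $(H,F)$ adapted to $S$ whose
stabilizers are $(k-1,M)$-acyclic, there are a cycle $y\in C_k(H)$ and a chain
$b\in C_{k+1}(G)$ with
\[
\|y\|\leq c_1\|z\|,\qquad\|b\|\leq c_1\|z\|,\qquad
\|z-y-\partial b\|\leq c_1\eta\|z\|.
\]
\end{prop}
\begin{proof}
In this proof, $c$ denotes various constants which depend only on $k$ and $M$.
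Choose a finitely supported $x\in C_k(G)$ with $\|z-x\|\leq\eta\|z\|$. Then
$\|\partial x\|\leq(k+1)\eta\|z\|$. Let $S$ be the set of all $g_i^{-1}g_j$,
where $(g_0,\dots,g_k)$ represents a point in the support of $x$. It is finite.
Let $(H,F)$ be as in the statement, and let $P$ be as in Definition
\ref{adapted}.

We first set up the double complex. Put
\[
Y_q=G\cdot P^{q+1}\subset(G/H)^{q+1},\qquad
D_{p,q}=\ell^1\bigl(G\backslash(G^{p+1}\times Y_q)\bigr).
\]
Omitting a coordinate maps $Y_q$ to $Y_{q-1}$. Let $\partial'$ be the boundary in
the first factor, and let $\partial''$ be $(-1)^p$ times the boundary in the
second. For fixed $q$, the complex $(D_{*,q},\partial')$ is the $\ell^1$-sum of
the complexes $C_*(L,G)$, with one stabilizer $L$ of $(H,F)$ for each $G$-orbit
in $Y_q$. By Lemma \ref{prism} (1), for $1\leq p\leq k-1$, every
$\partial'$-cycle $v\in D_{p,q}$ has a $\partial'$-filling of norm at most
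$(M+k)\|v\|$.

There are two forgetful maps, each of norm at most one. The first is
\[
\alpha:D_{0,q}\to\ell^1(G\backslash Y_q).
\]
It satisfies $\alpha\partial'=0$ and $\alpha\partial''=\partial\alpha$, and every
element of its target has a preimage of the same norm. By Lemma \ref{prism} (2),
every $v$ in its kernel has a $\partial'$-filling of norm at most $\|v\|$. The
second is the chain map $\pi$ from the total complex to $C_*(G)$ which is zero on
$D_{p,q}$ for $q>0$ and forgets the $Y_0$-coordinate on $D_{p,0}$. Since
$Y_0=G/H$, we have $D_{*,0}=C_*(H,G)$, and $\pi$ restricts to the inclusion of
$C_*(H)$ in $C_*(G)$.

By Definition \ref{adapted} (2), we may identify $G\backslash Y_q$ with
$F\backslash P^{q+1}$. The formula
\[
h(y_0,\dots,y_q)=\frac{1}{\#P}\sum_{y'\in P}(y',y_0,\dots,y_q)
\]
is $F$-equivariant and satisfies $\partial h+h\partial=1$ for $q\geq1$. Hence
every cycle in $\ell^1(G\backslash Y_q)$, $q\geq1$, has a filling of no larger
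norm.

We claim that every $d$-cycle $w$ of total degree $j$, where $1\leq j\leq k$, can
be written as
\begin{equation}\label{claim}
w=w'+du,\qquad w'\in D_{j,0},\qquad\|w'\|+\|u\|\leq c\|w\|,
\end{equation}
and that we can take $w'=0$ if $j<k$. Indeed, $\partial''w_0+\partial'w_1=0$, so
$\alpha w_0$ is a cycle. Let $u_0\in D_{0,j+1}$ be a preimage of $h\alpha w_0$
under $\alpha$, with $\|u_0\|\leq\|w_0\|$. The component of index zero of
$w-du_0$ lies in the kernel of $\alpha$. So Lemma \ref{stairs} applies to
$w-du_0$ with $r=\min\{j,k-1\}$, and this proves the claim.

Next we lift $x$ to the double complex. If $g_i^{-1}g_j\in S$ for all
$0\leq i,j\leq m$, put
\[
\Lambda(g_0,\dots,g_m)=\sum_{p=0}^m(g_0,\dots,g_p\,;\,g_pH,\dots,g_mH).
\]
The tuple $(g_pH,\dots,g_mH)$ lies in $g_p\cdot P^{m-p+1}$ by Definition
\ref{adapted} (1), so the right hand side is defined. This is the
Alexander--Whitney formula. It gives a chain map on the span of such simplices,
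with $\pi\Lambda=1$ and with norm at most $m+1$ in degree $m$.

The element $d\Lambda x=\Lambda\partial x$ is a $d$-cycle of total degree $k-1$
and norm at most $c\eta\|z\|$. It is zero if $k=1$. If $k\geq2$, we apply the
claim with $j=k-1$. In either case $d\Lambda x=dv$ with $\|v\|\leq c\eta\|z\|$.
So $w=\Lambda x-v$ is a $d$-cycle with
\[
\|w\|\leq c\|z\|,\qquad\|z-\pi w\|\leq\|z-x\|+\|v\|\leq c\eta\|z\|.
\]
Write $w=w'+du$ as in \eqref{claim}. Then $w'$ is a cycle in $C_k(H,G)$, and
Lemma \ref{prism} (1) gives $w'=y+\partial'u'$, where $y\in C_k(H)$ is a cycle
and $\|y\|+\|u'\|\leq c\|z\|$. With $b=\pi(u+u')$ we obtain
$\pi w=y+\partial b$, and the three estimates follow.
\end{proof}

\section{Commuting conjugates and the main theorem}

We now turn to step 2).

\begin{lem}\label{additive}
For $k\geq1$ and $M\geq1$ there is a constant $c$ with the following property.
Let $H$ be $(k-1,M)$-acyclic, and let $\varphi,\psi:H\to G$ be homomorphisms
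whose images commute. Write $\varphi\psi$ for their pointwise product. Then, for
every cycle $y\in C_k(H)$, the cycle
\[
(\varphi\psi)_*y-\varphi_*y-\psi_*y
\]
has a filling of norm at most $c\|y\|$.
\end{lem}
\begin{proof}
It is enough to treat the case where $G=H\times H$ and $\varphi,\psi$ are the two
inclusions, because $(h,h')\mapsto\varphi(h)\psi(h')$ is a homomorphism in
general. Put
\[
D_{p,q}=\ell^1\bigl((H\backslash H^{p+1})\times(H\backslash H^{q+1})\bigr),
\]
the completed tensor product of $C_p(H)$ and $C_q(H)$. We apply the
Eilenberg--Zilber theorem (\cite[Section VIII.8]{ML}) to the simplicial set
$H\backslash H^{*+1}$. It states that the Alexander--Whitney map $\Lambda$
followed by the shuffle map $\nabla$ is naturally chain homotopic to the
identity. By naturality, the two maps and the homotopy are given in each degree
by a fixed finite integer combination of simplicial operators. So they extend to
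the $\ell^1$-completions, with norms bounded in terms of the degree alone.

We have
\[
\Lambda(\varphi\psi)_*y=y\otimes1+1\otimes y+w,
\]
where $w$ has components only in the spaces $D_{p,q}$ with $p,q\geq1$, and
$\|w\|\leq k\|y\|$. These spaces form a subcomplex, since $\partial$ vanishes on
$C_1(H)$, and $w$ is a cycle in it. Each $D_{*,q}$ is an $\ell^1$-sum of copies
of $C_*(H)$, and in total degree $k$ the subcomplex involves only
$1\leq p\leq k-1$. Lemma \ref{stairs}, applied to the subcomplex with $r=k$,
therefore gives $w=du$, with $\|u\|$ at most a constant times $\|y\|$. Since
$\nabla(y\otimes1)=\varphi_*y$ and $\nabla(1\otimes y)=\psi_*y$, we get
\[
\nabla\Lambda(\varphi\psi)_*y=\varphi_*y+\psi_*y+\partial\nabla u.
\]
The homotopy between $\nabla\Lambda$ and the identity completes the filling.
\end{proof}

\begin{prop}\label{divide}
For $k\geq1$ and $M\geq1$ there is a constant $c_2$ with the following property.
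Let $H$ be a $(k-1,M)$-acyclic subgroup of $G$, and let $t_1,\dots,t_n\in G$ be
such that $t_lHt_l^{-1}$ and $t_mHt_m^{-1}$ commute for $l\neq m$. Then for every
cycle $y\in C_k(H)$ there is $b\in C_{k+1}(G)$ with
\[
\|b\|\leq c_2\|y\|,\qquad\|y-\partial b\|\leq\|y\|/n.
\]
\end{prop}
\begin{proof}
Put $\psi_l(h)=t_lht_l^{-1}$, and let $\varphi_l$ be the pointwise product
$\psi_1\psi_2\cdots\psi_l$. These are homomorphisms from $H$ to $G$, and the
images of $\varphi_{l-1}$ and $\psi_l$ commute. Applying Lemma \ref{additive}
$n-1$ times and Lemma \ref{prism} (3) $n$ times, we find $b'$ with
\[
ny-(\varphi_n)_*y=\partial b',\qquad\|b'\|\leq n(c+k+1)\|y\|.
\]
As $\varphi_n$ is a homomorphism, $\|(\varphi_n)_*y\|\leq\|y\|$. So we can take
$b=b'/n$ and $c_2=c+k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dual}, it suffices to find constants $M_k\geq1$ such that every
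group in $\cC$ is $(k,M_k)$-acyclic. For $k=0$ there is nothing to prove. Let
$k\geq1$ and suppose that $M=M_{k-1}$ has been found. Let $c_1$ and $c_2$ be the
constants of Propositions \ref{move} and \ref{divide}. Put $\eta=1/(4c_1)$ and
fix an integer $n\geq4c_1$.

Take $G\in\cC$ and a cycle $z\in C_k(G)$. Let $S$ be the finite set given by
Proposition \ref{move}, and let $(H,F)$ and $t_1,\dots,t_n$ be given by
Proposition \ref{pairs}. The stabilizers of $(H,F)$, including $H$, belong to
$\cC$, so they are $(k-1,M)$-acyclic. Proposition \ref{move} now gives a cycle
$y\in C_k(H)$ and a chain $b'$, both of norm at most $c_1\|z\|$, with
\[
\|z-y-\partial b'\|\leq\|z\|/4.
\]
Proposition \ref{divide} gives a chain $b''$ of norm at most $c_1c_2\|z\|$ with
\[
\|y-\partial b''\|\leq c_1\|z\|/n\leq\|z\|/4.
\]
Hence $b=b'+b''$ satisfies
\[
\|b\|\leq c_1(1+c_2)\|z\|,\qquad\|z-\partial b\|\leq\|z\|/2.
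\]

The remainder $z-\partial b$ is again a cycle in $C_k(G)$, so we can repeat the
argument. This produces chains $b_0,b_1,\dots$ with
\[
\|b_i\|\leq2^{-i}c_1(1+c_2)\|z\|,\qquad
\|z-\partial(b_0+\dots+b_i)\|\leq2^{-i-1}\|z\|.
\]
The series $\sum_ib_i$ converges in $C_{k+1}(G)$ to a filling of $z$, of norm at
most $2c_1(1+c_2)\|z\|$. The constants do not depend on $G$, so
$M_k=\max\{M,2c_1(1+c_2)\}$ completes the induction.
\end{proof}

\appendix
\section{Actions of non-amenable groups}

The hypothesis on the acting group in Corollary \ref{amenable} cannot simply be
omitted. This follows from the usual transfer of cocycles, which we recall.

\begin{prop}
Let a group $\Gamma$ act on $X$, preserving a probability measure $\mu$, and put
$G=[[\Gamma\ltimes X]]$. Then the restriction map
$H_b^*(G;\R)\to H_b^*(\Gamma;\R)$ is surjective.
\end{prop}
\begin{proof}
For $g\in G$ and $x\in X$, let $\kappa(g,x)\in\Gamma$ be the label of the unique
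element of the bisection $g$ with range $x$. It is locally constant in $x$, and
\[
\kappa(hg,h(x))=\kappa(h,h(x))\,\kappa(g,x).
\]
For a bounded $\Gamma$-invariant function $c$ on $\Gamma^{k+1}$, put
\[
\tilde c(g_0,\dots,g_k)=\int_Xc(\kappa(g_0,x),\dots,\kappa(g_k,x))\,d\mu(x).
\]
Since $G$ preserves $\mu$, the bounded function $\tilde c$ is $G$-invariant. The
map $c\mapsto\tilde c$ commutes with the coboundary, and $\tilde c$ restricts to
$c$ on $\Gamma^{k+1}$.
\end{proof}

For example, the fundamental group of a closed oriented hyperbolic surface has
non-zero $H_b^2$ (\cite{G}). It acts freely and minimally on its profinite
completion, which is a Cantor set, and preserves the Haar measure. So the
topological full group of this action is not boundedly acyclic.

\begin{thebibliography}{CFLM}
\bibitem[A]{A}
K. Andritsch,
\textit{Bounded cohomology of groups acting on Cantor sets},
preprint. arXiv:2210.00459
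\bibitem[CFLM]{CFLM}
C. Campagnolo, F. Fournier-Facio, Y. Lodha and M. Moraschini,
\textit{An algebraic criterion for the vanishing of bounded cohomology},
preprint. arXiv:2311.16259
\bibitem[CJN]{CJN}
M. Chornyi, K. Juschenko and V. Nekrashevych,
\textit{On topological full groups of $\Z^2$-actions},
Groups Geom. Dyn. 14 (2020), 61--79.
\bibitem[DH]{DH}
C. De la Cruz Mengual and T. Hartnick,
\textit{A Quillen stability criterion for bounded cohomology},
Algebr. Geom. Topol. 25 (2025).
\bibitem[EM]{EM}
G. Elek and N. Monod,
\textit{On the topological full group of a minimal Cantor $\Z^2$-system},
Proc. Amer. Math. Soc. 141 (2013), 3549--3552.
\bibitem[F]{F}
A. Fathi,
\textit{Le groupe des transformations de $[0,1]$ qui pr\'eservent la mesure de
Lebesgue est un groupe simple},
Israel J. Math. 29 (1978), 302--308.
\bibitem[FLM]{FLM}
F. Fournier-Facio, C. L\"oh and M. Moraschini,
\textit{Bounded cohomology and binate groups},
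J. Aust. Math. Soc. 115 (2023), 204--239.
\bibitem[GPS]{GPS}
T. Giordano, I. F. Putnam and C. F. Skau,
\textit{Full groups of Cantor minimal systems},
Israel J. Math. 111 (1999), 285--320.
\bibitem[GL]{GL}
E. Glasner and C. Liu,
\textit{Comparison and almost finiteness for actions of amenable groups},
preprint. arXiv:2609.23702
\bibitem[G]{G}
M. Gromov,
\textit{Volume and bounded cohomology},
Inst. Hautes \'Etudes Sci. Publ. Math. 56 (1982), 5--99.
\bibitem[JM]{JM}
K. Juschenko and N. Monod,
\textit{Cantor systems, piecewise translations and simple amenable groups},
Ann. of Math. 178 (2013), 775--787.
\bibitem[Ke]{Ke}
D. Kerr,
\textit{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. 22 (2020), 3697--3745.
\bibitem[Ko]{Ko}
D. Kotschick,
\textit{Stable length in stable groups},
Groups of Diffeomorphisms, 401--413,
Adv. Stud. Pure Math. 52, Math. Soc. Japan, Tokyo, 2008.
\bibitem[L]{L}
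X. Li,
\textit{Ample groupoids, topological full groups, algebraic K-theory spectra and
infinite loop spaces},
Forum Math. Pi 13 (2025), e9.
\bibitem[ML]{ML}
S. Mac Lane,
\textit{Homology},
Grundlehren der mathematischen Wissenschaften 114, Springer, Berlin, 1963.
\bibitem[MM]{MM}
S. Matsumoto and S. Morita,
\textit{Bounded cohomology of certain groups of homeomorphisms},
Proc. Amer. Math. Soc. 94 (1985), 539--544.
\bibitem[M1]{M1}
H. Matui,
\textit{Homology and topological full groups of \'etale groupoids on totally
disconnected spaces},
Proc. Lond. Math. Soc. 104 (2012), 27--56.
\bibitem[M2]{M2}
H. Matui,
\textit{Topological full groups of one-sided shifts of finite type},
J. Reine Angew. Math. 705 (2015), 35--84.
\bibitem[Mo]{Mo}
N. Monod,
\textit{Lamplighters and the bounded cohomology of Thompson's group},
Geom. Funct. Anal. 32 (2022), 662--675.
\bibitem[MN]{MN}
N. Monod and S. Nariman,
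\textit{Bounded and unbounded cohomology of homeomorphism and diffeomorphism
groups},
Invent. Math. 232 (2023), 1439--1475.
\bibitem[N]{N}
V. Nekrashevych,
\textit{Simple groups of dynamical origin},
Ergodic Theory Dynam. Systems 39 (2019), 707--732.
\end{thebibliography}
\end{document}
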